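# Sharp Causality Bounds on the Primordial Power Spectrum for Arbitrary Time Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causality limits on the growth of the primordial power spectrum have so far been obtained numerically, for a few families of sound speed transitions. We derive bounds for arbitrary time dependence, valid to all orders in spatial derivatives in the quadratic effective field theory (EFT) of inflation. Suppose that the kinetic term is fixed, the effective sound speed is real and subluminal, and the mode stays below the cutoff $\Lambda$. The enhancement is then at most $18.2\,e^{2\kappa\Lambda/H}$, where $\kappa\simeq0.24363$ solves an explicit equation. The exponent is optimal and the prefactor is within a factor of seven of optimal. For the natural cutoff of weakly broken Galileon theories, no such history raises the spectrum above $3\times10^{-5}$. We also find the optimal exponent for a time-dependent kinetic term, and the optimal prefactor for $P(X,\phi)$ theories. Finally, in terms of the coefficient $\alpha$ of the quartic dispersion relation, the largest enhancement is of order $1/\alpha$ for a single transition, and exponential in $\alpha^{-1/4}$ when only the rate of change is restricted.

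## 1 Introduction

Causality restricts the Wilson coefficients of an effective field theory [1], and it continues to do so when the state breaks Lorentz invariance [2, 3]. This matters for the EFT of inflation [4], whose coefficients are free functions of time. On scales shorter than those of the Cosmic Microwave Background (CMB), their variation could raise the power spectrum from $2\times10^{-9}$ to the value of about $10^{-2}$ needed for primordial black holes (PBHs). One proposal is a phase in which the sound speed $c_s$ becomes small and a quartic term, with coefficient $\alpha$, dominates the dispersion relation [5].

Carrillo González and Céspedes [6] confronted this proposal with causality. They excluded resolvable spatial advances, imposed the validity of the EFT, and scanned three families of transitions. They concluded that natural coefficients do not allow a large growth, and that a luminal sound speed requires a free theory. At the quadratic level, the second conclusion has since been sharpened into optimal bounds on dispersion relations in stationary backgrounds [7, 8].

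The first conclusion has remained tied to the chosen profiles, although the growth is known to depend strongly on the profile. Sudden drops of the sound speed were solved in [5, 9], and oscillations of the sound speed give exponential growth [10]. Existing general results concern the slope of the spectrum [11], or bound the Bogoliubov coefficients by integrals over a given history [12]. To our knowledge, the largest spectrum allowed by causality has not been determined.

In this paper we maximize the spectrum over all histories, without a WKB approximation. We prove the first conclusion of [6] for arbitrary profiles and find the cutoff at which it ceases to hold. We then determine the largest growth for single transitions, and for transitions obeying the adiabaticity condition of [6]. In both cases it is parametrically above the estimate $\alpha^{-3/4}$ used in [5, 6].

Our tools are borrowed. Synchronized frequency jumps are known to squeeze an oscillator efficiently [13]. The worst-case growth of an autonomous planar switched system can be computed with an extremal norm built from first integrals [14, 15], and we claim no novelty for that construction. We also use the Sonin–Pólya function [16]. What is new is the resulting set of two-sided bounds on the inflationary spectrum.

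The paper is organized as follows. Section 2 sets up the mode equation and Section 3 states the causality requirement. Section 4 derives the bounds for a fixed kinetic term, and Section 5 lets that term vary. We conclude in Section 6. The Appendix contains one of the constructions.

## 2 Growth of the power spectrum in the EFT

We work in de Sitter space, in the decoupling limit. The quadratic action for the curvature perturbation is [4–6]

$$S\propto\int d\tau\,d^3k\;a^2\left[A\,|\partial_\tau\zeta_k|^2-B\,k^2|\zeta_k|^2\right],\qquad \frac BA=(c_s^{\rm eff})^2=c_s^2+\alpha x^2+\dots, \tag{2.1}$$

where $x=k/(aH)=-k\tau$. We normalize $A=B=1$ before the transition. Since we fix $k$ and let $A$ and $B$ be arbitrary measurable functions of $x$, all higher spatial derivatives are included. We write

$$G=\Delta_\zeta^2(k)/\Delta_0^2,$$

where $\Delta_0^2\simeq2.1\times10^{-9}$ is the spectrum without a transition.

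**Regime of validity.** As in [6], the mode must lie below the momentum cutoff $\Lambda$ throughout the transition. We therefore take $A=B=1$, with the Bunch–Davies state, for $x>Q$, where $Q=\Lambda/H$.

With weakly broken Galileon symmetry the natural values are [5, 6]

$$\alpha\simeq\left(\frac{H}{M_{\rm pl}}\right)^{2/3}\epsilon^{-1/3}=(8\pi^2\Delta_0^2)^{1/3}\simeq5.5\times10^{-3},\qquad Q=\alpha^{-1/2}\simeq13.5, \tag{2.2}$$

where order-one coefficients have been set to one.

**Equations of motion.** Primes denote $d/dx$. The mode obeys $(A\zeta'/x^2)'+B\zeta/x^2=0$. We normalize it as $\zeta=(x+i)e^{ix}$ for $x\ge Q$, so that $G=|\zeta(0)|^2$.

Let $\psi$ be the real solution with $\psi(0)=0$ and $A\psi'/x^2\to3$ as $x\to0$. The variables $w=\psi/x$ and $p=A\psi'/x$ satisfy

$$w'=\frac pA-\frac wx,\qquad p'=-Bw+\frac px . \tag{2.3}$$

The Wronskian $A(\zeta\psi'-\psi\zeta')/x^2$ is constant and equals $3\zeta(0)$. Evaluating it at $x=Q$ gives the exact formula

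$$9G=p^2+\left(w-\frac px\right)^2\Big|_{x=Q}. \tag{2.4}$$

It thus suffices to follow one real solution from $x=0$ outwards, that is, backwards in time. If the mode instead reaches $x=Q$ in a Bogoliubov state with occupation number $n$, linearity and the reality of $\psi$ show that $G$ increases by at most a factor $(\sqrt{n+1}+\sqrt n)^2$.

**Fixed kinetic term.** The equation solved in [6] has $A=1$, which we assume until Section 5. Writing $u=(c_s^{\rm eff})^2$, we have $p=w'+w/x$ and

$$w''+Uw=0,\qquad U=u-\frac{2}{x^2},\qquad w\simeq x^2\quad(x\to0). \tag{2.5}$$

For constant $u$ the solution is

$$w=\frac3u\left(\frac{\sin X}{X}-\cos X\right),\qquad X=\sqrt u\,x. \tag{2.6}$$

The linear map $(w,w')\mapsto(p,w-p/x)$ has determinant $-1$, and the squares of its entries sum to $2+x^{-4}$. Its singular values $\sigma^{\pm1}$ therefore obey $\sigma-\sigma^{-1}=x^{-2}$. Hence

$$e^{-1/Q^2}\le\frac{9G}{w(Q)^2+w'(Q)^2}\le e^{1/Q^2},\qquad 9G=\lim_{x\to\infty}(w^2+w'^2). \tag{2.7}$$

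The second formula also applies to profiles with tails, provided $1-u$ is integrable at infinity.

## 3 Causality as a local speed limit

Our basic requirement is

$$0\le u\le1 . \tag{3.1}$$

The first inequality excludes gradient instabilities. For a two-derivative action, the second says that the characteristics lie within the light cone. With higher derivatives, microcausality on a stationary background implies a subluminal group velocity [7, 8], and hence $\omega\le k$ for a gapless mode. We impose this condition at each time.

The criterion of [6] constrains only the total spatial shift,

$$k\,\Delta r=\int(v_g-1)\,dx\le1, \tag{3.2}$$

where $v_g$ is the group velocity. It tolerates a brief superluminal phase, so we will also give bounds for $0\le u\le c_+^2$. The transitions scanned in [6] have $c_s\le1$ and $\sqrt\alpha\,x\le1/2$, and are covered by $c_+^2=5/4$.

Some local limit is necessary, because (3.2) alone cannot bound the spectrum. To see this, take $\alpha=0$, with $c_s=0$ for $x<2$, then $c_s=c_+$ on an interval of length $\pi/(2c_+)$, and $c_s=1$ beyond it. The shift is less than $\pi/2-2<0$, and its sign is the same for every $k$. Yet $w(2)=4$, and the short interval is a quarter of an oscillation, which ends with $w'\simeq-4c_+$. Thus $G\to\infty$ as $c_+\to\infty$.

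## 4 Causality bounds on the growth

### 4.1 Arbitrary transitions

Let $\kappa$ be the solution of

$$\frac12\ln\left(1+\frac1{\kappa^2}\right)=1+\kappa\left(\frac\pi2+\arctan\kappa\right),\qquad\kappa\simeq0.24363. \tag{4.1}$$

It is unique because the left side decreases and the right side increases. Our main result is that, over all histories obeying (3.1),

$$\boxed{\;2.7\,e^{2\kappa Q}\le\sup G\le18.2\,e^{2\kappa Q}\;} \tag{4.2}$$

The upper bound holds for $Q\ge1/\kappa$ and the lower bound for $Q\ge2/\kappa$.

**An amplitude adapted to the light cone.** Set $y=w'/w$ and define

$$\mathcal N=\begin{cases}\dfrac{|w'|}{\kappa}\,e^{\kappa/y-1},&y\ge\kappa,\\[2ex]\sqrt{\dfrac{w^2+w'^2}{1+\kappa^2}}\;e^{\kappa(\arctan\kappa-\arctan y)},&y\le\kappa.\end{cases} \tag{4.3}$$

Both expressions equal $|w|$ at $y=\kappa$. At a zero of $w$, where $y$ passes from $-\infty$ to $+\infty$, they agree because of (4.1). So $\mathcal N$ is continuous along solutions. Using $y'=-y^2-U$ we find

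$$(\ln\mathcal N)'=\begin{cases}\kappa-\dfrac{y-\kappa}{y^2}\,U,&y>\kappa,\\[2ex]\kappa-\dfrac{\kappa-y}{1+y^2}\,(1-U),&y<\kappa.\end{cases} \tag{4.4}$$

Stability controls the first line and causality controls the second.

For $y\ge\kappa$, with $\ell=1/y$,

$$\frac{w^2+w'^2}{\mathcal N^2}=(e\kappa)^2(1+\ell^2)e^{-2\kappa\ell}. \tag{4.5}$$

For $y\le\kappa$ this ratio is monotonic in $y$. Its extrema therefore lie at the roots $\ell_-\simeq0.260$ and $\ell_+\simeq3.844$ of $\kappa\ell^2-\ell+\kappa=0$, which gives

$$0.4125\,\mathcal N^2\le w^2+w'^2\le1.0633\,\mathcal N^2. \tag{4.6}$$

**Upper bound.** Consider first $x\le1/\kappa\simeq4.10$. Since $u\le1$, Sturm comparison with (2.6) shows that $w$ has no zero before $x\simeq4.49$, so $w>0$. Since $u\ge0$,

$$(x^2w'-2xw)'=-ux^2w\le0.$$

It follows that $w\le x^2$ and $w'\le2x$.

In the cone $w'\ge\kappa w>0$, the amplitude $\mathcal N$ is non-decreasing in both $w$ and $w'$. The point $(x^2,2x)$ lies in this cone. Hence, whenever $y\ge\kappa$,

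$$\mathcal N\le M(x)\equiv\frac{2x}{\kappa}\,e^{\kappa x/2-1}.$$

On intervals where $y<\kappa$, Eq. (4.4) gives $(\ln\mathcal N)'\le\kappa\le(\ln M)'$, so the inequality persists. In particular $\mathcal N(1/\kappa)\le2\kappa^{-2}e^{-1/2}$.

For larger $x$ we use $-2/x^2\le U\le1$ and $(y-\kappa)/y^2\le1/(4\kappa)$ in (4.4). This gives $(\ln\mathcal N)'\le\kappa+1/(2\kappa x^2)$, which integrates to

$$\mathcal N(Q)\le\frac{2}{\kappa^2}\exp\left(\kappa Q-1-\frac1{2\kappa Q}\right). \tag{4.7}$$

Combining (2.7), (4.6) and (4.7), and using $1/Q^2\le1/(\kappa Q)$, we obtain

$$G\le\frac{4\times1.0633}{9e^2\kappa^4}\,e^{2\kappa Q}<18.2\,e^{2\kappa Q}.$$

**Lower bound.** Take $u=0$ up to $x=2/\kappa$. There $w=x^2$, so $y=\kappa$ and $\mathcal N=4/\kappa^2$. From that point up to $Q$, set

$$u=0\ \ \text{when }y>\kappa,\qquad u=1\ \ \text{when }y<\kappa. \tag{4.8}$$

Since $2/x^2\le\kappa^2/2$, we have $y'<0$ throughout, so the switches are isolated. We also have

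$$\frac{\kappa-y}{1+y^2}\le\frac{\kappa+\sqrt{1+\kappa^2}}{2}<0.637.$$

Eq. (4.4) then gives $(\ln\mathcal N)'\ge\kappa-1.274/x^2$, and so

$$\mathcal N(Q)\ge\frac4{\kappa^2}\,e^{\kappa Q-2-0.637\kappa}.$$

With (2.7) and (4.6) this yields $G\ge2.7\,e^{2\kappa Q}$.

Solutions depend continuously on $u$ in $L^1$. We may therefore approximate (4.8) by a smooth history with $0<c_s\le1$ and $\alpha=0$. The resulting wave equation is exactly microcausal and has a non-positive shift for every $k$. No stronger causality test of the quadratic theory can improve the exponent in (4.2).

**Superluminal phases.** If $0\le u\le c_+^2$ with $c_+\ge1$, then $c_+^2w$, as a function of $c_+x$, solves (2.5) with $u/c_+^2$ in place of $u$. Eqs. (2.7), (4.6) and (4.7) then give

$$G\le20\,c_+^{-2}\,e^{2\kappa c_+Q},\qquad Q\ge1/\kappa. \tag{4.9}$$

### 4.2 Single transitions

Exponential growth requires repeated switching. We now allow only one dip, of any shape, duration and sharpness. We assume that:

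- $u$ is non-increasing on $(0,x_*]$ and non-decreasing on $[x_*,\infty)$;
- $u\to1$, with $1-u$ integrable;
- $u\ge\min(1,c^2+\alpha x^2)$, where $c$ and $\alpha\ge0$ are constants with $0<c^2+4\alpha\le1$.

No cutoff is needed here. We will show that

$$\boxed{\;\frac{3}{5\lambda^2}\le\sup G\le\frac{16}{3\lambda^2},\qquad\lambda=\frac{c^2+\sqrt{c^4+16\alpha}}{2}\;} \tag{4.10}$$

In particular $G\le4/(3\alpha)$, however small the sound speed becomes.

Set $x_0=2/\sqrt\lambda$, so that $c^2+\alpha x_0^2=\lambda\le1$. Differentials below are understood in the Stieltjes sense. We take $x_*>0$, since the case $x_*=0$ follows by a limit.

**Upper bound.** We first control the solution on $(0,x_*]$. The function $\mathcal E=(p/x)^2+u\psi^2/x^4$ starts at $9$ and satisfies $d\mathcal E=\psi^2\,d(u/x^4)\le0$. Hence $|\psi'|\le3x^2$ and $|w|\le x^2$.

The function $F=w'^2+Uw^2$ starts at zero and satisfies $dF=w^2dU\le4x\,dx$. Together with $U\ge-2/x^2$, this gives

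$$|w|\le x^2,\qquad F\le2x^2,\qquad|w'|\le2x\qquad(x\le x_*). \tag{4.11}$$

On $[x_*,\infty)$ the function $U$ increases. Where $U>0$, the Sonin–Pólya function $S=w^2+w'^2/U$ obeys $dS=-w'^2\,dU/U^2\le0$. By (2.7),

$$9G\le S(x)\qquad\text{for every }x\ge x_*\text{ with }U(x)>0. \tag{4.12}$$

Write $u_*=u(x_*)$. There are two cases.

*Case $u_*x_*^2\ge4$.* Here $u_*\ge\lambda$. This follows from the case assumption if $x_*\le x_0$, and from the floor on $u$ otherwise.

Let $x_a=2/\sqrt{u_*}$ and $U_*(x)=u_*-2/x^2$. On $[x_a,x_*]$ we have $U\ge U_*>0$ and $dU\le dU_*$. Thus $dF\le F\,dU_*/U_*$, so $F/U_*$ does not increase. Using (4.11),

$$S(x_*)=\frac{F(x_*)}{U_*(x_*)}\le\frac{2x_a^2}{u_*/2}=\frac{16}{u_*^2}\le\frac{16}{\lambda^2}.$$

*Case $u_*x_*^2<4$.* Let $x_h\ge x_*$ be the point where the non-decreasing function $ux^2$ reaches or jumps past $4$. The floor implies $x_h\le x_0$.

Between $x_*$ and $x_h$ we have $|U|\le2/x^2$, so $|w''|\le2|w|/x^2$. Comparison with the solution $x^2$ extends the bounds $|w|\le x^2$ and $|w'|\le2x$ up to $x_h$. The right limit of $U$ at $x_h$ is at least $2/x_h^2$. Therefore

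$$S(x_h^+)\le3x_h^4\le\frac{48}{\lambda^2}.$$

In both cases (4.12) gives the upper bound in (4.10).

**Lower bound.** Take the sudden transition considered in [5, 9], with $u=c^2+\alpha x^2$ for $x<x_0$ and $u=1$ for $x>x_0$. Since $u\le\lambda$ on $(0,x_0)$, Sturm comparison with (2.6) gives

$$w(x_0)\ge\frac3\lambda\left(\frac{\sin2}{2}-\cos2\right)>\frac{2.61}{\lambda}.$$

Minimizing (2.4) over $p$ at $x=x_0\ge2$ gives $9G\ge w^2/(1+x_0^{-2})\ge\frac45w^2$. Hence $G\ge3/(5\lambda^2)$.

**The families of [6].** These have the form

$$c_s^2=1-(1-c^2)f,\qquad\alpha(N)=\alpha f,\qquad0\le f\le1, \tag{4.13}$$

with $f$ a function of the number of e-folds $N$. It is log-concave for the Gaussian, for the product of hyperbolic tangents, and for the split Gaussian with sharp steps.

We have $1-u=f\,(1-c^2-\alpha x^2)$. The second factor vanishes at some $x\ge2$, and its modulus is log-concave in $\ln x$ on each side of this zero. Thus $u$ has a single dip, followed at larger $x$ by a single superluminal overshoot, whose height we call $c_+^2$.

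Our bound on $S$ holds up to the top of the overshoot. Beyond it $U\ge u/2$, so $d\ln S\le-2\,d\ln u$. Whenever the tail is integrable, these families therefore obey

$$G\le\frac{16\,c_+^4}{3\lambda^2}\le\frac{4c_+^4}{3\alpha}. \tag{4.14}$$

### 4.3 Transitions with a bounded rate

Ref. [6] also limits the rate of change of $c_s^2$. To study this condition, let $f$ in (4.13) be any function with

$$|df/dN|\le\gamma\le1,\qquad f=0\ \ \text{for }x>Q=\frac1{2\sqrt\alpha}.$$

The constant $\gamma$ plays the role of $\Gamma/H$ in [6], and $c\in[0,1]$ is free. For fixed $\gamma>0$ and sufficiently small $\alpha$,

$$\boxed{\;e^{L/30}\le\sup G\le C_\gamma\,\alpha^{-1/3}e^{5L},\qquad L=\gamma^{1/2}\alpha^{-1/4}\;} \tag{4.15}$$

where $C_\gamma$ depends only on $\gamma$. The lower bound is constructed in the Appendix, with a history that satisfies both (3.1) and (3.2).

For the upper bound, note that $\alpha x^2\le u\le5/4$ and $u'\ge-\gamma/x$ on $(0,Q]$. Define

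$$\delta=(\gamma/x)^{2/3},\qquad m=u+\delta,\qquad\tilde S=w^2+w'^2/m.$$

Eq. (2.5) gives

$$\tilde S'=\frac{2ww'}{m}\left(\delta+\frac2{x^2}\right)-\frac{m'w'^2}{m^2}.$$

Since $2|ww'|\le\sqrt m\,\tilde S$ and $-m'\le\gamma/x+2\delta/(3x)$,

$$(\ln\tilde S)'\le\left[\frac{\delta}{\sqrt m}+\frac{\gamma}{xm}\right]+\frac{2}{x^2\sqrt\delta}+\frac2{3x}. \tag{4.16}$$

We integrate from $x=1$, where $|w|\le1$ and $|w'|\le2$, and split the bracket at $x_c=\gamma^{1/4}\alpha^{-3/8}$.

- Below $x_c$ we use $m\ge\delta$. The bracket is at most $2(\gamma/x)^{1/3}$, and its integral is at most $3L$.
- Above $x_c$ we use $m\ge\alpha x^2$. The two terms contribute at most $3L/2$ and $L/2$.

The remaining terms of (4.16) contribute at most $3\gamma^{-1/3}+\frac23\ln Q$. Finally $m(Q)\le2$, so $w^2+w'^2\le2\tilde S$ at $x=Q$, and (2.7) gives the upper bound in (4.15).

### 4.4 Summary of general features

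**Natural coefficients cannot reach the PBH amplitude.** For the values (2.2), Eq. (4.2) gives $\Delta_\zeta^2<3\times10^{-5}$ for every stable, subluminal history. With the stricter validity condition $Q=1/(2\sqrt\alpha)$ and $c_+^2=5/4$, Eq. (4.9) gives $\Delta_\zeta^2<1.4\times10^{-6}$. For the three families of [6] with $c_+^2\le5/4$, Eq. (4.14) gives $\Delta_\zeta^2<8\times10^{-7}$ at any width and sharpness. None of these statements needs adiabaticity or weak coupling as an input.

**There is a threshold in the cutoff.** The amplitude $10^{-2}$ corresponds to $G\simeq4.8\times10^6$. By (4.2), it is unattainable for $\Lambda/H<25.5$, and it is attained in the quadratic theory for $\Lambda/H>29.6$.

**The scaling $\alpha^{-3/4}$ is not a bound.** It describes modes that freeze deep inside a steady quartic phase. A single transition can produce a peak of order $1/\alpha$, and no more. Bounding the rate of change without bounding the number of oscillations allows growth faster than any power of $1/\alpha$.

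## 5 Bounds with a time-dependent kinetic term

**$P(X,\phi)$ theories.** With constant $\epsilon$ and no higher-derivative operators, $B=1$ and $A=1/c_s^2$. Eqs. (2.3) and (2.4) show that $q=p/3$ obeys

$$q''+c_s^2\,q=0,\qquad q(0)=0,\quad q'(0)=1,\qquad G=q(Q)^2+q'(Q)^2 .$$

The de Sitter term has dropped out. We build $\mathcal N$ from $(q,q')$, so that $\mathcal N(0)=1/(e\kappa)$. For $0\le c_s\le1$, Eq. (4.4) gives $(\ln\mathcal N)'\le\kappa$, with equality for the rule (4.8). By (4.5), for every $Q$,

$$0.94\,e^{2\kappa Q}\le\sup G\le C\,e^{2\kappa Q},\qquad C=(1+\ell_+^2)e^{-2\kappa\ell_+}\simeq2.424 . \tag{5.1}$$

The extremal history has period $T=1/\kappa+\pi/2+\arctan\kappa$. It gives equality in the upper bound when $Q=\ell_++nT$ with $n=0,1,\dots$, and it is a limit of histories with $c_s>0$. Both $\kappa$ and $C$ are therefore optimal.

**General coefficients.** Let $(A,B)$ take values in any compact set $K$ with $A>0$ and $B\ge0$. We assume that $K$ contains $(1,1)$ and some point with $AB\ne1$. For example, the causal and stable theories with $1\le A\le R$ form the set $\{1\le A\le R,\ 0\le B\le A\}$. Define

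$$g=\left(B-\frac1A\right)\sin\theta\cos\theta,\qquad\Omega=\frac{\sin^2\theta}{A}+B\cos^2\theta,\qquad h_s(\theta)=\max_K\frac{g-s}{\Omega},$$

for $s>0$, where the ratio is $-\infty$ if $\Omega=0$. Then, as $Q\to\infty$,

$$\ln\sup G=2\kappa_KQ+O(\ln Q),\qquad\int_0^\pi h_{\kappa_K}(\theta)\,d\theta=0 . \tag{5.2}$$

We first check that $\kappa_K$ is well defined. We have $|g|\le b\sqrt\Omega$, with $b=\max_K\max(\sqrt B,A^{-1/2})$. The point $(1,1)$ has $g=0$ and $\Omega=1$. Hence

$$-s\le h_s\le\frac{b^2}{4s}.$$

Any maximizer obeys $s\le b\sqrt\Omega+s\Omega$, so its $\Omega$ is bounded away from zero. In particular $h_s$ is continuous in $\theta$.

The integral of $h_s$ is convex and strictly decreasing in $s$, and it is negative for large $s$. As $s\to0$, $h_s$ increases to a non-negative function, which is positive on half of the interval because some point has $AB\ne1$. The integral is therefore positive for small $s$ and has exactly one zero.

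Now write $w=r\cos\theta$ and $p=-r\sin\theta$. Eq. (2.3) becomes

$$(\ln r)'=g-\frac{\cos2\theta}{x},\qquad\theta'=\Omega+\frac{\sin2\theta}{x}.$$

Define $\ln\mathcal N_K=\ln r-\int_0^\theta h_{\kappa_K}$. By the choice of $\kappa_K$ the last integral is periodic, so $\mathcal N_K/r$ is bounded above and below. Moreover,

$$(\ln\mathcal N_K)'=g-h_{\kappa_K}\Omega+O(1/x)\le\kappa_K+O(1/x).$$

The value $r(1)$ is bounded uniformly over histories, by Grönwall's inequality applied to $(\psi/x^3,\,p/x)$ in integral form. By (2.4), $G$ is comparable to $r(Q)^2$. This proves the upper bound.

For the lower bound, keep $A=B=1$ up to a fixed large $x$, and then use a measurable choice of maximizer at each $\theta$. Since its $\Omega$ is bounded away from zero, $\theta'>0$, and the history is obtained by integrating $dx/d\theta$. It satisfies $(\ln\mathcal N_K)'=\kappa_K+O(1/x)$, which completes the proof of (5.2).

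A lower limit on the sound speed, such as one imposed for weak coupling, is included by shrinking $K$. For $A=1$ and $c^2\le B\le1$, substituting $y=-\tan\theta$ turns the condition in (5.2) into

$$\frac12\ln\frac{1+\kappa_K^2}{c^2+\kappa_K^2}=\kappa_K\left(\frac1c\arctan\frac{c}{\kappa_K}+\frac\pi2+\arctan\kappa_K\right).$$

This reduces to (4.1) as $c\to0$, and gives $\kappa_K\simeq(1-c)/\pi$ as $c\to1$.

## 6 Discussion and conclusions

We have shown that stability and subluminality limit how fast a mode can be amplified, while the cutoff limits how long the amplification lasts. Together they bound the power spectrum for every history, with an optimal exponent. For a fixed kinetic term and the natural cutoff (2.2), this proves that the spectrum stays far below the PBH amplitude, as the examples of [6] suggested. The threshold cutoff is only about twice the natural one, however, so order-one factors in $\Lambda$ matter. The conclusion is much more robust for a single transition, where reaching $10^{-2}$ with a subluminal history requires $\alpha<3\times10^{-7}$.

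These results concern the tree-level spectrum of a single field. They do not cover gradient instabilities, or modes whose evolution above the cutoff is unknown. The upper bounds remain valid when further restrictions are placed on the histories. The lower bounds show what the quadratic theory permits, and we have not shown that the histories realizing them are weakly coupled.

It would be interesting to include backreaction as a constraint on the amplitude in the optimization, and to close the gap between the constants in (4.15). A further question is whether causality on perturbed backgrounds lowers the exponent $\kappa$.

## Appendix: A resonant transition with a bounded rate

We prove the lower bound in (4.15). Take $c=0$, so that $f=(1-u)/(1-\alpha x^2)$, and set

$$x_1=\frac{x_c}{3},\qquad u_1=\omega^2=8\alpha x_1^2 .$$

Then $\omega x_1=\sqrt8\,L/9$ and $\omega^3x_1=8^{3/2}\gamma/81$. Both $u_1$ and $x_1/Q$ tend to zero with $\alpha$.

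Write $w=r\cos\varphi$, $w'=-\omega r\sin\varphi$ and $u=u_1(1+\eta)$. For $x\ge x_1$, Eq. (2.5) becomes

$$\varphi'=\omega\left[1+\eta\cos^2\varphi+O(L^{-2})\right],\qquad(\ln r^2)'=\omega\left[\eta\sin2\varphi+O(L^{-2})\right].$$

The history has three stages, in order of increasing $x$.

1. Keep $u=u_1$ up to the first zero of $\sin2\varphi$ after $x_1$. By (2.6), $r\simeq3/u_1$ there.

2. Set $\eta=\frac12\sin2\varphi$ up to the last zero of $\sin2\varphi$ before $2x_1$. Since $|\sin2\varphi\cos^2\varphi|\le3\sqrt3/8$, we have $\frac23\omega\le\varphi'\le\frac43\omega$ for small $\alpha$. The function $u$ is continuous and obeys
$$\alpha x^2\le\tfrac12u_1\le u\le\tfrac32u_1,\qquad|xu'|\le\tfrac83\omega^3x_1<0.75\gamma.$$
Hence $0\le f\le1$ and $|df/dN|\le0.8\gamma$ for small $\alpha$. The phase advances by at least $\frac23\omega x_1-O(1)$, and
$$\frac{d\ln r^2}{d\varphi}\ge\frac38\sin^22\varphi-O(L^{-2}).$$
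So $\ln r^2$ grows by at least $\omega x_1/8-O(1)>L/26-O(1)$.

3. Let $f$ decrease to zero at the rate $0.8\gamma$ per e-fold. This ends before $x=Q$ when $\alpha$ is small. Now $U$ increases, so $F=w'^2+Uw^2$ does not decrease. It starts above $u_1r^2/2$ and tends to $9G$.

It follows that $G\ge u_1^{-1}e^{L/26-O(1)}\ge e^{L/30}$ for small $\alpha$. We can also return $f$ to zero at sufficiently late times, at the allowed rate, with an arbitrarily small change in $G$. Since $\max f\to1$, the rate stays below $\gamma$ when it is divided by the depth of the transition, as is done in [6].

Finally, consider any mode with $\beta=\alpha x^2\le1/4$ during the transition. It has $0\le u\le1$, and its group velocity is

$$v_g=\frac{1-f+2f\beta}{\sqrt{1-f+f\beta}}.$$

For $f>0$, the inequality $v_g\le1$ is equivalent to $f(1-2\beta)^2\le1-3\beta$, which holds for $\beta\le1/4$. Every mode below the cutoff therefore has a non-positive spatial shift.

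## References

[1] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, *Causality, analyticity and an IR obstruction to UV completion*, hep-th/0602178.

[2] M. P. Heller, A. Serantes, M. Spaliński and B. Withers, *Rigorous bounds on transport from causality*, arXiv:2212.07434.

[3] L. Hui, A. Nicolis, A. Podo and S. Zhou, *Microcausality without Lorentz invariance*, arXiv:2502.04215.

[4] C. Cheung, P. Creminelli, A. L. Fitzpatrick, J. Kaplan and L. Senatore, *The effective field theory of inflation*, arXiv:0709.0293.

[5] G. Ballesteros, S. Céspedes and L. Santoni, *Large power spectrum and primordial black holes in the effective theory of inflation*, arXiv:2109.00567.

[6] M. Carrillo González and S. Céspedes, *Causality bounds on the primordial power spectrum*, arXiv:2502.19477.

[7] P. Creminelli, M. Mancini and W. P. McBlain, *Microcausality bounds on dispersion laws*, arXiv:2611.17407.

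[8] E. Pajer and B. Salehian, *Microcausality bounds on real dispersion relations*, arXiv:2611.38176.

[9] R. Zhai, H. Yu and P. Wu, *Growth of power spectrum due to decrease of sound speed during inflation*, arXiv:2207.12745.

[10] Y.-F. Cai, X. Tong, D.-G. Wang and S.-F. Yan, *Primordial black holes from sound speed resonance during inflation*, arXiv:1805.03639.

[11] C. T. Byrnes, P. S. Cole and S. P. Patil, *Steepest growth of the power spectrum and primordial black holes*, arXiv:1811.11158.

[12] M. Visser, *Some general bounds for 1-D scattering*, quant-ph/9901030; P. Boonserm and M. Visser, *Bounding the Bogoliubov coefficients*, arXiv:0801.0610.

[13] J. Janszky and P. Adam, *Strong squeezing by repeated frequency jumps*, Phys. Rev. A 46 (1992) 6091; F. Galve and E. Lutz, arXiv:0811.2938.

[14] N. E. Barabanov, *Absolute characteristic exponent of a class of linear nonstationary systems of differential equations*, Siberian Math. J. 29 (1988) 521.

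[15] D. Holcman and M. Margaliot, *Stability analysis of second-order switched homogeneous systems*, SIAM J. Control Optim. 41 (2003) 1609; A. A. Agrachev and M. Motta, *Lyapunov exponents of linear switched systems*, preprint (2023).

[16] G. Szegő, *Orthogonal Polynomials*, American Mathematical Society, §7.31.
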